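\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=0.9in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\kl}{\mathrm{kl}}
\newcommand{\Bin}{\mathrm{Bin}}
\newcommand{\Ic}{I_{\mathrm{clique}}}
\newcommand{\Is}{I_{\mathrm{star}}}

\title{Sharp Hoeffding bounds for U-statistics of arbitrary order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hoeffding's inequality of 1963 treats a bounded U-statistic of order $m$ as an average of $\lfloor n/m\rfloor$ independent terms. We ask for the best exponent that is valid for all kernels with a given range and mean. For every $m$ and every size of deviation, we determine it in the tail facing the end of the range nearer to the mean. In particular, for centred kernels with $|h|\le1$, the optimal exponent of $\P(|U_n|\ge t)$ is the relative entropy of $\mathrm{Bernoulli}(((1+t)/2)^{1/m})$ with respect to $\mathrm{Bernoulli}(2^{-1/m})$. The bound is explicit at every sample size and extends to sampling without replacement. For the opposite tail we find the optimal exponent at moderate deviations, and to leading order as the mean approaches an endpoint. The proof deletes observations one at a time, and uses a recent theorem of Lebedev on hypergraph degrees to compare a concave transform of the statistic with an urn.
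\end{abstract}

\noindent\textit{MSC2020 subject classifications.} Primary 60E15; secondary 60F10, 05C65.

\section{Introduction}

Let $X_1,X_2,\ldots$ be i.i.d.\ with law $\mu$ on a measurable space $S$, and fix an integer $m\ge2$. A \emph{kernel} is a symmetric measurable function $h$ on $S^m$, with values in $[0,1]$ unless stated otherwise. Its mean is $p:=\E h(X_1,\ldots,X_m)$, and for $n\ge m$ its U-statistic is
\[
U_n:=\binom nm^{-1}\sum_{1\le i_1<\cdots<i_m\le n}h(X_{i_1},\ldots,X_{i_m}).
\]
Write $\kl(a,b):=a\log\frac ab+(1-a)\log\frac{1-a}{1-b}$. Hoeffding \cite[Section 5]{Hoeffding} proved that
\begin{equation}\label{eq:hoeffding}
\P(U_n\ge r)\le\exp\big(-\lfloor n/m\rfloor\,\kl(r,p)\big),\qquad p<r\le1 .
\end{equation}
For ordinary averages ($m=1$), Bernoulli variables show that the exponent cannot be improved. For $m\ge2$, the best bound that uses only the range and the mean is
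\[
T_n(p,r):=\sup\big\{\P(U_n\ge r):\ (S,\mu,h)\text{ with mean }p\big\},
\]
and the problem is to find its rate of decay. Two examples give lower bounds on $T_n(p,r)$. In both, the $X_i$ are Bernoulli and $Z:=X_1+\cdots+X_n$.

\begin{itemize}
\item The \emph{clique kernel} is $h=X_1\cdots X_m$, with $\E X_1=p^{1/m}$. Here $U_n=\binom Zm/\binom nm\ge\big(\frac{Z-m+1}{n-m+1}\big)^m$ when $Z\ge m-1$. Requiring $X_1=\cdots=X_{m-1}=1$, we get
\begin{equation}\label{eq:clique}
T_n(p,r)\ge p\,\P\big(\Bin(n-m+1,p^{1/m})\ge(n-m+1)r^{1/m}\big).
\end{equation}
The corresponding exponent is $\Ic(p,r):=\kl(r^{1/m},p^{1/m})$.

\item The \emph{star kernel} is $h=1-X_1\cdots X_m$, with $\E X_1=(1-p)^{1/m}$. Here $U_n\ge1-(Z/n)^m$, so
\begin{equation}\label{eq:star}
T_n(p,r)\ge\P\big(\Bin(n,(1-p)^{1/m})\le n(1-r)^{1/m}\big).
\end{equation}
The corresponding exponent is $\Is(p,r):=\kl((1-r)^{1/m},(1-p)^{1/m})$.
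\end{itemize}

\noindent\textbf{Our contributions.} All of the following hold for every order $m\ge2$.

(a) We prove a finite-sample tail bound (Theorem \ref{thm:iid}) and a version for sampling without replacement (Theorem \ref{thm:finite}).

(b) We show that the optimal exponent is $\Ic(p,r)$ for all $r>p\ge1/2$, and that the threshold $1/2$ cannot be lowered (Theorem \ref{thm:sharp}). This settles the problem completely for centred kernels with a given bound on $|h|$ (Corollary \ref{cor:centred}).

(c) For $p<1/2$ we find the optimal exponent at moderate deviations, and to leading order as $p\to0$. We do not determine it for a fixed pair $(p,r)$ with $p<1/2$ and $r<1$.

\subsection{Main results}\label{sec:main}

The bounds are expressed through a change of scale, which we define first.

\begin{defn}\label{def:phi}
For $u\in[0,1]$ set
\[
V(u):=\bar u^{\,2-1/m}-\bar u^{\,2},\qquad \bar u:=\max(u,1-u).
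\]
Let $\omega_0\in(0,\pi/4)$ solve $\cos^{2m}\omega_0=1/2$, and define $\varphi:[0,1]\to(0,1]$ by
\[
\varphi(u):=\begin{cases}u^{1/m}&\text{if }u\ge1/2,\\[2pt]
\cos^2(2\omega_0-\omega)&\text{if }u=1-\cos^{2m}\omega\text{ with }0\le\omega\le\omega_0 .\end{cases}
\]
The two expressions agree at $u=1/2$, and $\varphi$ is continuous and strictly increasing.
\end{defn}

The number $V(p)$ is the variance of $\E[h\mid X_1]$ for the clique kernel if $p\ge1/2$, and for the star kernel if $p\le1/2$.

\subsubsection{Tail bounds}

\begin{thm}\label{thm:iid}
Let $h$ be a kernel with mean $p$, let $p<r\le1$, and let $n\ge m$. Put
\begin{equation}\label{eq:xy}
x:=\varphi(p),\qquad y:=\frac{n-m+1}{n-m+2}\,\varphi(r).
\end{equation}

(i) If $y>x$, then $\P(U_n\ge r)\le\exp\big(-(n-m+2)\,\kl(y,x)\big)$.

(ii) In all cases,
\[
\P(U_n\ge r)\le e\,\min\Big\{n,\frac{1-\varphi(p)}{1-\varphi(r)}\Big\}\,\exp\Big(-(n-m+1)\,\kl\big(\varphi(r),\varphi(p)\big)\Big).
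\]
\end{thm}

Lower tails are obtained by passing to $1-h$. We will deduce Theorem \ref{thm:iid} from a statement about finite populations. Given $f:\binom{[N]}m\to[0,1]$ and $A\subseteq[N]$ with $|A|\ge m$, let $u(A)$ be the average of $f$ over the $m$-subsets of $A$.

\begin{thm}\label{thm:finite}
Let $m\le n\le N/2$, let $p:=u([N])<r\le1$, and let $A$ be a uniformly random $n$-subset of $[N]$. With $x,y$ as in \eqref{eq:xy}, assume that $y>x$, and define $y'$ by
\[
(n-m+2)\,y+(N-n)\,y'=(N-m+2)\,x .
\]
If $y'\le0$, then $\P(u(A)\ge r)=0$. Otherwise
\[
\P(u(A)\ge r)\le\exp\big(-(n-m+2)\,\kl(y,x)-(N-n)\,\kl(y',x)\big).
\]
\end{thm}

\subsubsection{Optimality}

Let $I_-(p,r)$ and $I_+(p,r)$ be the lower and upper limits of $-\frac1n\log T_n(p,r)$ as $n\to\infty$. By \eqref{eq:clique}, \eqref{eq:star} and Cram\'er's theorem,
\begin{equation}\label{eq:upper}
I_+(p,r)\le\min\{\Ic(p,r),\Is(p,r)\},\qquad0<p<r\le1 .
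\end{equation}

\begin{thm}\label{thm:sharp}
(i) If $1/2\le p<r\le1$, then
\[
I_-(p,r)=I_+(p,r)=\kl(r^{1/m},p^{1/m}).
\]

(ii) If $0<p<1/2$, then $I_+(p,r)<\kl(r^{1/m},p^{1/m})$ for all $r>p$ close enough to $p$.

(iii) If $p\in(0,1)$ and the positive numbers $t_n\to0$ satisfy $nt_n^2\to\infty$, then
\[
-\log T_n(p,p+t_n)=(1+o(1))\,\frac{nt_n^2}{2m^2V(p)} .
\]

(iv) For fixed $r\in(0,1]$,
\[
\lim_{p\to0}\frac{I_\pm(p,r)}{\log(1/p)}=\gamma(r):=\min\Big\{1-(1-r)^{1/m},\ \frac{r^{1/m}}m\Big\}.
\]
\end{thm}

\begin{remark}[Comparison with \eqref{eq:hoeffding}]
The quantity $m\Ic(p,r)$ is the relative entropy of two product measures on $\{0,1\}^m$ which give the all-ones vector the masses $r$ and $p$. For $r<1$ their likelihood ratio is not constant on the other vectors, so $\Ic(p,r)>\kl(r,p)/m$. As $r\downarrow p$, the exponent in Theorem \ref{thm:iid} exceeds Hoeffding's by the factor $p(1-p)/(mV(p))$. At $p=1/2$ this factor is $1/(m(2^{1/m}-1))$, which is $1.207\ldots$ for $m=2$ and tends to $1/\log2=1.442\ldots$ as $m\to\infty$. On the other hand $\varphi(0)>0$, so \eqref{eq:hoeffding} is the stronger bound when $r$ is fixed and $p$ is very small.
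\end{remark}

\subsection{Examples}\label{sec:examples}

\subsubsection{Centred kernels}

If $|h|\le1$ and $\E h=0$, the familiar form of Hoeffding's inequality is $\P(|U_n|\ge t)\le2\exp(-\lfloor n/m\rfloor t^2/2)$. In this setting our results cover both tails and all $t$.

\begin{cor}\label{cor:centred}
Let $h:S^m\to[-1,1]$ be a kernel with mean zero. For $t\in(0,1]$ and $n\ge m$,
\[
\P(|U_n|\ge t)\le2en\,\exp\bigg(-(n-m+1)\,\kl\Big(\big(\tfrac{1+t}2\big)^{1/m},\,2^{-1/m}\Big)\bigg).
\]
For every $t$, this exponential rate is attained by $h=2X_1\cdots X_m-1$ with $X_i\sim\mathrm{Bernoulli}(2^{-1/m})$.
\end{cor}

\subsubsection{Tests based on $m$ observations}

Write $D(\cdot\|\cdot)$ for relative entropy. A randomized test of $\mu$ against $\nu$ from $m$ i.i.d.\ observations, with size $p$ and power $r$, forces $D(\nu\|\mu)\ge\kl(r,p)/m$ by data processing. The next result gives the optimal bound when $p\ge1/2$.

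\begin{cor}\label{cor:test}
Let $h:S^m\to[0,1]$ be measurable, with $\int h\,d\mu^{\otimes m}=p<r=\int h\,d\nu^{\otimes m}$. Then
\[
D(\nu\|\mu)\ge\kl(\varphi(r),\varphi(p)).
\]
For $p\ge1/2$, equality is attained by a pair of Bernoulli laws.
\end{cor}

\subsection{Connections to previous literature}

Most refinements of \eqref{eq:hoeffding} use more information about the kernel, such as variances or norms of its Hoeffding projections \cite{Arcones,GLZ,Maurer19}; see \cite{Pitcan} for a survey. Bounds that depend only on the range and the mean are used for distribution-free confidence statements in \cite{Bates}, which combines \eqref{eq:hoeffding} with, among others, an inequality of Maurer \cite{Maurer06}. For finite populations, Ai, Chen, Ku\v{z}elka and Wang \cite{ACKW} recently replaced $\lfloor n/m\rfloor$ by $n/m$. For a fixed kernel there is a large deviation principle with a variational rate function \cite{EL}, but it does not identify the worst kernel. We are not aware of an earlier bound that attains the optimal exponent for kernels of general order.

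We rely on two recent theorems. Lebedev \cite{Lebedev} determined the largest sum of squared degrees of a uniform hypergraph with given numbers of vertices and edges, extending the theorem of Ahlswede and Katona \cite{AK} for graphs. His result identifies the worst-case variance $V(p)$, and all our tail bounds depend on it. Chi, Sun and Wang \cite{CSW} proved a conjecture of \L uczak, Mieczkowska and \v{S}ileikis \cite{LMS} on sums of i.i.d.\ nonnegative variables, which we use only for Theorem \ref{thm:sharp}(iv). Both results are stated in Section \ref{sec:lemmas}.

Several other ingredients are classical. U-statistics form a reverse martingale \cite{Berk}, and martingales were applied to sampling without replacement by Serfling \cite{Serfling}. Controlling a statistic through its leave-one-out decrements is the idea behind self-bounding functions \cite{BLM}. The quadratic majorant in the proof of Lemma \ref{lem:step} goes back to Bennett \cite{Bennett} and Hoeffding \cite{Hoeffding}. The conditioning argument in the proof of Lemma \ref{lem:rare} is that of \cite{Montanari,RT}.

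\subsection{Proof overview and future scope}

A variance bound at the single density $p$ cannot give a sharp large deviation rate. We apply it at every density that the statistic visits while the population is thinned to a sample.

Step (i). To a set $A$ attach the number $K(A):=(|A|-m+1)\varphi(u(A))$. For a dense clique this is roughly the number of clique vertices in $A$. We show that deleting a random point lowers $K$ by at least a random amount $\xi$ with
\[
\xi\ge0,\qquad\E\xi=\frac{K(A)}{|A|-m+1},\qquad\E\xi^2\le\E\xi .
\]
The first property is where the direction of the tail matters. The values of $\varphi$ on $[0,1/2]$ are chosen so that all three properties survive when the density falls below $1/2$.

Step (ii). Among such $\xi$, a Bernoulli variable has the largest Laplace transform. Hence the generating function of $K$ satisfies, as an inequality, the recursion for the number of marked balls left in an urn.

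Step (iii). Since $K$ is not an integer, we do not compare it with the urn directly. We integrate the recursion, which produces a Beta mixture of exponential moments, and then remove the mixture by a change of measure.

The main question left open is whether $I_\pm=\min\{\Ic,\Is\}$ also for $p<1/2$. We expect so, and parts (iii) and (iv) of Theorem \ref{thm:sharp} agree with this formula. It would also be useful to remove the prefactor in Theorem \ref{thm:iid}(ii).

\subsection{Outline of the paper}

Section \ref{sec:proofs} proves the three theorems, assuming two lemmas. Section \ref{sec:cor} derives the corollaries. The two lemmas are proved in Section \ref{sec:lemmas}, and the calculus facts about $\varphi$ are checked in Appendix \ref{sec:app}.

\section{Proof of Main Results}\label{sec:proofs}

\subsection{Proofs of Theorems \ref{thm:finite} and \ref{thm:iid}}

Fix $f:\binom{[N]}m\to[0,1]$, and set $K(A):=(|A|-m+1)\varphi(u(A))$ for $|A|\ge m$. The following lemma, proved in Section \ref{sec:lemmas}, describes one deletion.

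\begin{lmm}\label{lem:step}
Let $A\subseteq[N]$ have $j+m-1$ elements, where $j\ge2$, and let $i$ be uniform on $A$. Then $K(A\setminus\{i\})\le K(A)$, and for every $z\ge1$,
\[
\E\,z^{K(A\setminus\{i\})}\le z^{K(A)}\Big(1-\frac{K(A)}j+\frac{K(A)}{jz}\Big).
\]
\end{lmm}

Put $k:=n-m+1$ and $J:=N-m+1$. Delete the points of $[N]$ in uniformly random order, and let $K_j$ be the value of $K$ on the remaining set when it has $j+m-1$ points. Thus $K_J=J\varphi(u([N]))$ is deterministic, and $K_k$ is distributed as $k\varphi(u(A))$ for a uniform $n$-subset $A$.

\begin{prop}\label{prop:mgf}
Let $m\le n\le N/2$ and $\alpha:=(k+1)/(J+1)$. For all $w>0$ and $t\in(0,1)$,
\[
\E\Big(1+\frac wt\Big)^{K_k}\le(1+w)^{K_J}\,e^{(J+1)\kl(\alpha,t)} .
\]
\end{prop}

\begin{proof}
For $s>0$ let $H_j(s):=\E\big[(1+s)^{K_j}s^{\,j-K_j}\big]$. With $z=1+1/s$ we have $H_j(s)=s^j\,\E z^{K_j}$, and Lemma \ref{lem:step} gives
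\[
H_j'(s)=s^{j-1}\,\E\Big[z^{K_j}\Big(j-K_j+\frac{K_j}z\Big)\Big]\ge j\,H_{j-1}(s),\qquad k<j\le J .
\]
Since $H_j\ge0$, it follows that $H_j(s)\ge j\int_0^sH_{j-1}$. Applying this $J-k$ times,
\[
H_J(s)\ge\frac{J!}{k!\,(J-k-1)!}\int_0^s(s-v)^{J-k-1}H_k(v)\,dv .
\]
Set $a:=k+1$ and $b:=J-k$. Take $s=1/w$, rescale $v$ by $s$, and divide by $s^J$. The result is $\E(1+w/B)^{K_k}\le(1+w)^{K_J}$, where $B\sim\mathrm{Beta}(a,b)$ is independent of $K_k$. Write $B=\Gamma_a/(\Gamma_a+\Gamma_b')$ with independent standard Gamma variables of shapes $a$ and $b$. Then
\begin{equation}\label{eq:beta}
\E\Big(1+w+w\,\frac{\Gamma_b'}{\Gamma_a}\Big)^{K_k}\le(1+w)^{K_J}.
\end{equation}

It remains to bound the left side from below. Let $c:=t/\alpha$ and $c':=(1-t)/(1-\alpha)$, so that $ac+bc'=a+b=J+1$. The relative entropy of the law of $(c\Gamma_a,c'\Gamma_b')$ with respect to that of $(\Gamma_a,\Gamma_b')$ is
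\[
a(c-1-\log c)+b(c'-1-\log c')=(J+1)\,\kl(\alpha,t).
\]
By the Gibbs variational inequality, for each fixed $\kappa\ge0$,
\begin{equation}\label{eq:gibbs}
\log\E\Big(1+w+w\frac{\Gamma_b'}{\Gamma_a}\Big)^{\kappa}\ge\kappa\,\E\log\Big(1+w+w\frac{c'\Gamma_b'}{c\Gamma_a}\Big)-(J+1)\,\kl(\alpha,t).
\end{equation}
Now $b=N-n\ge n\ge a$, so
\[
\E\log\frac{\Gamma_b'}{\Gamma_a}=\sum_{i=a}^{b-1}\frac1i\ge\log\frac ba .
\]
The function $s\mapsto\log(1+w+we^s)$ is convex and increasing, and $c'b/(ca)=(1-t)/t$. By Jensen's inequality, the expectation on the right of \eqref{eq:gibbs} is at least $\log(1+w/t)$. Conditioning on $K_k$ in \eqref{eq:beta} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:finite}]
We have $\P(u(A)\ge r)=\P(K_k\ge(k+1)y)$, $K_J=Jx$, and $\alpha y+(1-\alpha)y'=x$. If $y'\le0$, then $(k+1)y\ge(J+1)x>K_J\ge K_k$, so the probability is zero.

Otherwise $0<y'<x<y<1$. Define $t\in(0,1)$ and $w>0$ by
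\[
t:=\frac{\alpha(1-y)}{1-x},\qquad1+w:=\frac{x(1-y')}{(1-x)y'} .
\]
Then $1-t=(1-\alpha)(1-y')/(1-x)$. Hence $(t+w)/(1+w)=1-(1-\alpha)y'/x=\alpha y/x$, and so
\[
1+\frac wt=(1+w)\,\frac{y(1-x)}{x(1-y)} .
\]
Use Markov's inequality, Proposition \ref{prop:mgf} and $K_J\le(J+1)x$ to obtain
\begin{align*}
\frac{\log\P(K_k\ge(k+1)y)}{J+1}
&\le x\log(1+w)-\alpha y\log\Big(1+\frac wt\Big)+\kl(\alpha,t)\\
&=(1-\alpha)\Big[y'\log\frac{x(1-y')}{(1-x)y'}+\log\frac{1-x}{1-y'}\Big]
+\alpha\Big[y\log\frac{x(1-y)}{(1-x)y}+\log\frac{1-x}{1-y}\Big]\\
&=-(1-\alpha)\,\kl(y',x)-\alpha\,\kl(y,x).
\end{align*}
This is the claimed bound, because $(J+1)\alpha=n-m+2$ and $(J+1)(1-\alpha)=N-n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:iid}]
\emph{(i)} Take $N\ge2n$, condition on $X_1,\ldots,X_N$, and let $f(\{i_1,\ldots,i_m\}):=h(X_{i_1},\ldots,X_{i_m})$. Then $u([N])=U_N$. By exchangeability, $u(A)$ has the same unconditional law as $U_n$. Theorem \ref{thm:finite} gives
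\[
\P(U_n\ge r)\le\P(\varphi(U_N)\ge y)+\E\exp\big(-(n-m+2)\,\kl(y,\varphi(U_N))\big).
\]
As $N\to\infty$, $\varphi(U_N)\to x<y$ in probability, and the claim follows by bounded convergence.

\emph{(ii)} Let $Y:=\varphi(r)$, so that $y=kY/(k+1)$. Since $y<Y$,
\begin{equation}\label{eq:one}
k\,\kl(Y,y)\le kY\log(Y/y)\le1 .
\end{equation}
If $y\le x$, then $k\,\kl(Y,x)\le k\,\kl(Y,y)\le1$, and the asserted bound is at least $1$. If $y>x$, use the identity
\[
k\,\kl(Y,x)+\kl(0,x)=(k+1)\,\kl(y,x)+k\,\kl(Y,y)+\kl(0,y),
\]
which holds because $\kl(\cdot,x)-\kl(\cdot,y)$ is affine. With part (i) and \eqref{eq:one}, it yields
\[
\P(U_n\ge r)\le e\,\frac{1-x}{1-y}\,e^{-k\,\kl(Y,x)} .
\]
Finally, $1-y\ge1-Y$ and $1-y\ge1/(k+1)\ge1/n$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:sharp}}

For part (iv) we need one more lemma, whose proof is also in Section \ref{sec:lemmas}.

\begin{lmm}\label{lem:rare}
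If $0<p<\delta<r/2$ and $r\le1$, then $I_-(p,r)\ge\gamma(r-2\delta)\log(\delta/p)-1$.
\end{lmm}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
\emph{(i)} Here $\varphi(p)=p^{1/m}$ and $\varphi(r)=r^{1/m}$. Theorem \ref{thm:iid}(ii) gives $I_-\ge\Ic$, and \eqref{eq:upper} gives $I_+\le\Ic$.

\emph{(ii)} Let $F(u):=u^{2-1/m}-u^2$. By Taylor expansion, as $t\downarrow0$,
\begin{equation}\label{eq:taylor}
\Ic(p,p+t)\sim\frac{t^2}{2m^2F(p)},\qquad\Is(p,p+t)\sim\frac{t^2}{2m^2F(1-p)} .
\end{equation}
With $\tau:=u^{-1/m}-1$ we have
\[
\frac{F(u)}{u(1-u)}=\frac{\tau}{(1+\tau)^m-1}.
\]
This is strictly decreasing in $\tau$, hence strictly increasing in $u$. So $F(1-p)>F(p)$ for $p<1/2$, and the claim follows from \eqref{eq:upper}.

\emph{(iii)} The prefactor in Theorem \ref{thm:iid}(ii) stays bounded as $t_n\to0$. By Lemma \ref{lem:phi}(b) below,
\[
\kl(\varphi(p+t),\varphi(p))\sim\frac{\varphi'(p)^2t^2}{2\varphi(p)(1-\varphi(p))}=\frac{t^2}{2m^2V(p)} .
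\]
This gives the upper bound on $T_n$. For the lower bound, apply the moderate deviation principle for i.i.d.\ sums \cite[Theorem 3.7.1]{DZ} to \eqref{eq:clique} if $p\ge1/2$, and to \eqref{eq:star} if $p<1/2$. The resulting constants are those in \eqref{eq:taylor}, and $V(p)=F(\max(p,1-p))$.

\emph{(iv)} As $p\to0$, we have $\Ic(p,r)/\log(1/p)\to r^{1/m}/m$ and $\Is(p,r)/\log(1/p)\to1-(1-r)^{1/m}$. So \eqref{eq:upper} gives the upper bound. The lower bound follows from Lemma \ref{lem:rare} on letting $p\to0$ and then $\delta\to0$.
\end{proof}

\section{Proof of Results from Section \ref{sec:examples}}\label{sec:cor}

\begin{proof}[Proof of Corollary \ref{cor:centred}]
Apply Theorem \ref{thm:iid}(ii) to the two kernels $(1\pm h)/2$, with $p=1/2$ and $r=(1+t)/2$. For the stated example, $(1+h)/2$ is the clique kernel, so the computation behind \eqref{eq:clique} gives the matching rate.
\end{proof}

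\begin{proof}[Proof of Corollary \ref{cor:test}]
Averaging over permutations of the arguments, we may assume that $h$ is symmetric. Fix $r'\in(p,r)$ and let $E_n:=\{U_n\ge r'\}$. Then $\nu^{\otimes n}(E_n)\to1$, and data processing gives
\[
nD(\nu\|\mu)\ge\nu^{\otimes n}(E_n)\log\frac1{\mu^{\otimes n}(E_n)}-\log2 .
\]
Bound $\mu^{\otimes n}(E_n)$ by Theorem \ref{thm:iid}(ii), divide by $n$, and let $n\to\infty$ and then $r'\uparrow r$. For equality when $p\ge1/2$, take the clique kernel with $\mu=\mathrm{Bernoulli}(p^{1/m})$ and $\nu=\mathrm{Bernoulli}(r^{1/m})$.
\end{proof}

\section{Proof of Main Lemmas}\label{sec:lemmas}

\subsection{Proof of Lemma \ref{lem:step}}

Call an $m$-uniform hypergraph $G$ a \emph{quasi-clique} if $\binom Cm\subseteq G\subseteq\binom{C\cup\{v\}}m$ for some vertex set $C$ and some vertex $v$. We use the following part of Lebedev's result.

\begin{thm}[Lebedev \cite{Lebedev}]\label{thm:lebedev}
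Among simple $m$-uniform hypergraphs with given numbers of vertices and edges, the sum of squared vertex degrees is maximized by a quasi-clique or by the complement of a quasi-clique.
\end{thm}

We need this only asymptotically and at edge density $1/2$. From that case we deduce an inequality without error terms, valid for weighted hypergraphs of any size and density.

\begin{lmm}\label{lem:var}
Let $A$ be a finite set with $|A|\ge m$, and let $f:\binom Am\to[0,1]$ have average $u$. Let $d_i$ be the average of $f$ over the $m$-sets containing $i$. Then
\[
\frac1{|A|}\sum_{i\in A}(d_i-u)^2\le V(u).
\]
\end{lmm}

\begin{proof}
Let $g$ be a kernel with mean $u$ on a finite probability space $(\Omega,\pi)$, and let $d(s):=\int g(s,\cdot)\,d\pi^{\otimes(m-1)}$. We first show that
\begin{equation}\label{eq:kernelvar}
\mathrm{Var}_\pi(d)\le V(u).
\end{equation}

Suppose that $u=1/2$. Give $L$ vertices types in $\Omega$, in proportions tending to $\pi$ as $L\to\infty$. Include each $m$-set as an edge independently, with probability given by $g$ at its types. Normalize degrees by $\binom{L-1}{m-1}$. By the Chernoff bound and a union bound, there is an outcome in which every vertex of type $s$ has degree $d(s)+o(1)$. Its edge density is $1/2+o(1)$, and the variance of its degrees is $\mathrm{Var}_\pi(d)+o(1)$.

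In a quasi-clique of density $1/2+o(1)$ we have $|C|/L\to2^{-1/m}$. The vertices of $C$ have degree $2^{-(m-1)/m}+o(1)$, and all other vertices but one have degree $0$. The variance of the degrees therefore tends to $2^{-2+1/m}-1/4=V(1/2)$. Complementation preserves this variance, so Theorem \ref{thm:lebedev} gives \eqref{eq:kernelvar}.

Suppose next that $u>1/2$, and choose $\lambda\in(0,1)$ with $\lambda^mu=1/2$. Multiply $\pi$ by $\lambda$, add a new point of mass $1-\lambda$, and let the kernel vanish whenever one of its arguments is the new point. The new kernel has mean $1/2$. Its degree function is $\lambda^{m-1}d$ on $\Omega$ and $0$ at the new point. By the first case,
\[
\lambda^{2m-1}\int d^2\,d\pi\le(1/2)^{2-1/m}=\lambda^{2m-1}u^{2-1/m},
\]
which is \eqref{eq:kernelvar}. For $u<1/2$, apply this to $1-g$.

Finally, take $\Omega=A$ with the uniform measure. Let $g(i_1,\ldots,i_m)$ be the mean of $f(e)$ over a uniformly random $m$-set $e\supseteq\{i_1,\ldots,i_m\}$; repeated arguments are allowed. Fix $i_1=i$ and draw $i_2,\ldots,i_m$ uniformly. The set $e$ then contains $i$, and its law is invariant under all permutations of $A$ fixing $i$. So $e$ is uniform among the $m$-sets containing $i$, and $d(i)=d_i$. The lemma now follows from \eqref{eq:kernelvar}.
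\end{proof}

The properties of $\varphi$ that we need are collected next; the proof is in Appendix \ref{sec:app}.

\begin{lmm}\label{lem:phi}
The function $\varphi$ is concave on $[0,1]$ and continuously differentiable on $(0,1]$. For $u\in(0,1]$,
\[
\text{(a)}\quad mu\,\varphi'(u)\le\varphi(u),\qquad\qquad\text{(b)}\quad m^2\varphi'(u)^2\,V(u)=\varphi(u)(1-\varphi(u)).
\]
\end{lmm}

\begin{proof}[Proof of Lemma \ref{lem:step}]
Write $u:=u(A)$, and let $d_i$ be as in Lemma \ref{lem:var}, so that $\E d_i=u$. Removing the $m$-sets that contain $i$ gives
\[
u(A\setminus\{i\})=\frac{|A|\,u-m\,d_i}{|A|-m}=u+\frac{m(u-d_i)}{j-1}.
\]
Define
\[
\xi:=\varphi(u)+m\varphi'(u)(d_i-u).
\]
If $u=0$, then all $d_i$ vanish, and we set $\xi:=\varphi(0)$. Concavity of $\varphi$ gives
\[
K(A\setminus\{i\})=(j-1)\,\varphi\big(u(A\setminus\{i\})\big)\le j\varphi(u)-\xi=K(A)-\xi .
\]
Since $d_i\ge0$, Lemma \ref{lem:phi}(a) shows that $\xi\ge0$, which proves the first claim. Moreover $\E\xi=\varphi(u)=K(A)/j$. By Lemma \ref{lem:var} and Lemma \ref{lem:phi}(b),
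\[
\E\xi^2\le\varphi(u)^2+\varphi(u)(1-\varphi(u))=\E\xi .
\]

Let $Q(s)=1-s+s/z+c\,(s^2-s)$ be the quadratic that agrees with $z^{-s}$ at $s=0$ and is tangent to it at $s=1$. As $z^{-s}$ is convex, $c\ge0$. The third derivative of $z^{-s}$ is nonpositive, so by the Hermite remainder formula $z^{-s}-Q(s)$ is a nonpositive multiple of $s(s-1)^2$. Thus $z^{-s}\le Q(s)$ for $s\ge0$, and
\[
\E z^{-\xi}\le\E Q(\xi)\le1-\E\xi+\frac{\E\xi}z .
\]
Multiplying by $z^{K(A)}$ gives the second claim.
\end{proof}

\subsection{Proof of Lemma \ref{lem:rare}}

\begin{thm}[Chi, Sun and Wang \cite{CSW}]\label{thm:csw}
If $Y_1,\ldots,Y_m$ are i.i.d.\ and nonnegative with $\E Y_1\le\beta\le1/m$, then
\[
\P(Y_1+\cdots+Y_m\ge1)\le\max\{1-(1-\beta)^m,\ (m\beta)^m\}.
\]
\end{thm}

\begin{proof}[Proof of Lemma \ref{lem:rare}]
Put $R:=\gamma(r-2\delta)\log(\delta/p)-1$. We first show that, for any kernel with mean $p$ under $\mu$ and any law $\nu$,
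\begin{equation}\label{eq:R}
\int h\,d\nu^{\otimes m}\ge r-\delta\quad\Longrightarrow\quad D(\nu\|\mu)\ge R .
\end{equation}
We may assume that $D(\nu\|\mu)<\infty$. Let $\rho:=d\nu/d\mu$. The set where $\prod_i\rho(X_i)<\delta/p$ contributes at most $\delta$ to $\int h\,d\nu^{\otimes m}$. So under $\nu^{\otimes m}$ the variables $Y_i:=\log^+\rho(X_i)/\log(\delta/p)$ have sum at least $1$ with probability at least $r-2\delta$. Since $\rho\log\rho\ge-1$, their mean is at most
\[
\beta:=\frac{D(\nu\|\mu)+1}{\log(\delta/p)} .
\]
If $\beta\le1/m$, Theorem \ref{thm:csw} gives $\beta\ge\gamma(r-2\delta)$. If $\beta>1/m$, the same inequality is immediate. This proves \eqref{eq:R}.

Now fix $C>I_-(p,r)$. For infinitely many $n$ there is a kernel of mean $p$ with $\P(U_n\ge r)\ge e^{-Cn}$. Let $\mathbb Q$ be the law of $(X_1,\ldots,X_n)$ conditioned on this event. It is exchangeable, and all expectations below are under $\mathbb Q$. Let $\nu_i$ be the conditional law of $X_{i+1}$ given $X_1,\ldots,X_i$, and let $D_i:=\E D(\nu_i\|\mu)$.

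Exchangeability and convexity of relative entropy give $D_0\le D_1\le\cdots\le D_{n-1}$, and the chain rule gives $\sum_{i<n}D_i\le Cn$. With $\ell:=\lfloor\sqrt n\rfloor$ we therefore have $D_{m\ell}\le C+o(1)$. Hence some $i\in\{0,m,\ldots,m(\ell-1)\}$ satisfies $D_{i+m}-D_i\le(C+o(1))/\ell$.

Let $Q_i$ be the conditional law of $(X_{i+1},\ldots,X_{i+m})$ given $X_1,\ldots,X_i$. All its marginals equal $\nu_i$, so
\[
\E D(Q_i\|\nu_i^{\otimes m})=\sum_{j=0}^{m-1}(D_{i+j}-D_i)=o(1).
\]
At most a fraction $mi/n$ of the $m$-subsets of $[n]$ meet $[i]$. So the U-statistic of $X_{i+1},\ldots,X_n$ is at least $r-mi/n$ almost surely under $\mathbb Q$. By exchangeability, $\int h\,dQ_i\ge r-mi/n$ almost surely. Pinsker's inequality now shows that $\int h\,d\nu_i^{\otimes m}\ge r-\delta$ with probability $1-o(1)$. By \eqref{eq:R},
\[
(1-o(1))\,R\le D_i\le C+o(1).
\]
Thus $C\ge R$, and we let $C\downarrow I_-(p,r)$.
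\end{proof}

\appendix
\section{Proof of Lemma \ref{lem:phi}}\label{sec:app}

On $[1/2,1]$ we have $\varphi(u)=u^{1/m}$. This is concave, (a) holds with equality, and (b) is a direct computation.

For $u\in(0,1/2]$ write $u=1-\cos^{2m}\omega$ and $\eta:=2\omega_0-\omega$. Then $0<\omega\le\omega_0\le\eta<\pi/2$ and $\varphi(u)=\cos^2\eta$. Since $du/d\omega=2m(1-u)\tan\omega$,
\begin{equation}\label{eq:phiprime}
m\varphi'(u)=\frac{\sin\eta\cos\eta}{(1-u)\tan\omega}=\frac{\sin2\eta}{\cos^{2m-2}\omega\,\sin2\omega}.
\end{equation}
Also $V(u)=(1-u)^2\tan^2\omega$, which gives (b). Both one-sided derivatives at $1/2$ are positive and satisfy (b), so they agree.

To prove (a), note that $(1+\tan^2\omega_0)^m=2$. Convexity of $\tau\mapsto(1+\tau)^m-1$ then gives
\[
\frac u{1-u}=(1+\tan^2\omega)^m-1\le\frac{\tan^2\omega}{\tan^2\omega_0}.
\]
By \eqref{eq:phiprime}, $mu\varphi'(u)/\varphi(u)\le\tan\eta\tan\omega/\tan^2\omega_0$. This is at most $1$, because $\cos2\omega_0>0$ and
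\[
\tan\eta\tan\omega=\frac{\cos(\eta-\omega)-\cos2\omega_0}{\cos(\eta-\omega)+\cos2\omega_0}\le\frac{1-\cos2\omega_0}{1+\cos2\omega_0}=\tan^2\omega_0 .
\]

For concavity, observe that $\sin2\eta\,\sin2\omega\le\sin^22\omega_0$ and $4\omega_0<\pi$. Hence
\[
\cot2\eta+\cot2\omega=\frac{\sin4\omega_0}{\sin2\eta\,\sin2\omega}\ge2\cot2\omega_0=\cot\omega_0-\tan\omega_0 .
\]
Differentiating \eqref{eq:phiprime} logarithmically,
\[
\frac{d}{d\omega}\log\varphi'(u)=(2m-2)\tan\omega-2(\cot2\eta+\cot2\omega)\le2\cot\omega_0\,\big(m\tan^2\omega_0-1\big).
\]
The right side is nonpositive, since $1+m\tan^2\omega_0\le(1+\tan^2\omega_0)^m=2$. So $\varphi'$ is nonincreasing on $(0,1/2]$, and hence on $(0,1]$. As $\varphi$ is continuous at $0$, it is concave on $[0,1]$. \qed

\begin{thebibliography}{99}\small

\bibitem{AK} R. Ahlswede and G. O. H. Katona. Graphs with maximal number of adjacent pairs of edges. \emph{Acta Math. Acad. Sci. Hungar.} 32 (1978), 97--120.

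\bibitem{ACKW} J. Ai, Y. Chen, O. Ku\v{z}elka and Y. Wang. Removing the floor from Hoeffding and Bernstein inequalities for finite-population U-statistics. arXiv:2611.10551, 2026.

\bibitem{Arcones} M. A. Arcones. A Bernstein-type inequality for U-statistics and U-processes. \emph{Statist. Probab. Lett.} 22 (1995), 239--247.

\bibitem{Bates} S. Bates, A. Angelopoulos, L. Lei, J. Malik and M. I. Jordan. Distribution-free, risk-controlling prediction sets. \emph{J. ACM} 68 (2021).

\bibitem{Bennett} G. Bennett. Probability inequalities for the sum of independent random variables. \emph{J. Amer. Statist. Assoc.} 57 (1962), 33--45.

\bibitem{Berk} R. H. Berk. Limiting behavior of posterior distributions when the model is incorrect. \emph{Ann. Math. Statist.} 37 (1966), 51--58.

\bibitem{BLM} S. Boucheron, G. Lugosi and P. Massart. A sharp concentration inequality with applications. \emph{Random Structures Algorithms} 16 (2000), 277--292.

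\bibitem{CSW} C. Chi, S. Sun and Y. Wang. A proof of the Erd\H{o}s matching conjecture for large matchings via sharp tail probability for sums of i.i.d.\ nonnegative random variables. arXiv:2610.16203, 2026.

\bibitem{DZ} A. Dembo and O. Zeitouni. \emph{Large Deviations Techniques and Applications}, 2nd edition. Springer, 1998.

\bibitem{EL} P. Eichelsbacher and M. L\"owe. A large deviation principle for $m$-variate von Mises-statistics and U-statistics. \emph{J. Theoret. Probab.} 8 (1995), 807--824.

\bibitem{GLZ} E. Gin\'e, R. Lata{\l}a and J. Zinn. Exponential and moment inequalities for U-statistics. In \emph{High Dimensional Probability II}, Birkh\"auser, 2000, 13--38.

\bibitem{Hoeffding} W. Hoeffding. Probability inequalities for sums of bounded random variables. \emph{J. Amer. Statist. Assoc.} 58 (1963), 13--30.

\bibitem{Lebedev} N. Lebedev. Maximizing the sum of squared degrees in every fixed rank. arXiv:2612.24469, 2026.

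\bibitem{LMS} T. \L uczak, K. Mieczkowska and M. \v{S}ileikis. On maximal tail probability of sums of nonnegative, independent and identically distributed random variables. \emph{Statist. Probab. Lett.} 129 (2017), 12--16.

\bibitem{Maurer06} A. Maurer. Concentration inequalities for functions of independent variables. \emph{Random Structures Algorithms} 29 (2006), 121--138.

\bibitem{Maurer19} A. Maurer. A Bernstein-type inequality for functions of bounded interaction. \emph{Bernoulli} 25 (2019), 1451--1471.

\bibitem{Montanari} A. Montanari. Estimating random variables from random sparse observations. \emph{European Trans. Telecommun.} 19 (2008), 385--403.

\bibitem{Pitcan} Y. Pitcan. Concentration inequalities for U-statistics: a survey with explicit constants. arXiv:1712.06160.

\bibitem{RT} P. Raghavendra and N. Tan. Approximating CSPs with global cardinality constraints using SDP hierarchies. In \emph{Proc. SODA 2012}, 373--387.

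\bibitem{Serfling} R. J. Serfling. Probability inequalities for the sum in sampling without replacement. \emph{Ann. Statist.} 2 (1974), 39--48.

\end{thebibliography}

\end{document}
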